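\documentclass{article}

\usepackage{hyperref}
\usepackage{booktabs}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Geodesic equations on Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The known analytical solutions of the geodesic equation in black hole space-times rest on elliptic or hyperelliptic curves. They do not cover the curves that appear in Ho\v{r}ava-Lifshitz, Gauss-Bonnet and Lovelock gravity. We solve the non-hyperelliptic case for static and Kerr-like metrics with an arbitrary algebraic radial function. The solution uses theta functions on a Prym variety, whose dimension $p$ is smaller than the genus of the curve. For generic timelike geodesics we prove that $p$ cannot be lowered, either for the orbit or for the radial period that enters the periastron shift. It follows that generic orbits around the Kehagias-Sfetsos black hole are not given by a hyperelliptic integral of any genus, and that genus two is unavoidable in Kerr-de Sitter space-time. We also find all rotating metrics of this class whose radial timelike motion is elliptic.
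\end{abstract}

\section{Introduction}

Particles and light rays are the basic probes of a black hole, and exact expressions for their orbits remain valid where weak-field expansions fail. In Schwarzschild and Kerr space-time the orbits are given by elliptic functions \cite{Hagihara,FujitaHikida,Cieslik}. A cosmological constant leads to a curve of genus two, and the radius becomes a quotient of derivatives of the sigma function on its zero set \cite{HL08}. Hackmann \cite{Hackmann} presents this method for the Kerr-Newman-NUT-de Sitter family, together with the periastron shift and the Lense-Thirring effect. It has been extended to higher dimensions and to hyperelliptic curves of any genus \cite{HKKL08,Enolski11}. See \cite{GrunauKunz} for a review and \cite{Sarioglu} for a recent elliptic case.

These methods fail in general when the metric function itself contains a root. This happens for the Kehagias-Sfetsos black hole of Ho\v{r}ava-Lifshitz gravity \cite{KS} and for Gauss-Bonnet and Lovelock black holes \cite{BD,Wheeler}. Enolskii et al.\ \cite{EnolskiiKS} knew of no hyperelliptic solution for the Kehagias-Sfetsos orbits and integrated them numerically. Special Ho\v{r}ava-Lifshitz metrics without the root were solved in \cite{EnolskiHL}. The remaining ``quartic'' problem is posed in \cite{EnolskiHL,Hackmann}, and we are not aware of a later solution.

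Here we treat every algebraic radial function. Theorem~\ref{thm:solution} solves the non-hyperelliptic case in $p$ variables, where $p$ is found by counting branch points. Such a count gives only an upper bound, because a further substitution might simplify the integrals. Theorems~\ref{thm:minimal} and~\ref{thm:observables} prove the matching lower bound for orbits and observables. Theorem~\ref{thm:elliptic} classifies the rotating metrics with elliptic radial motion.

Our tools come from algebraic geometry. Inversion formulas on strata of the full Jacobian are known \cite{Jorgenson,MP}, and the Abel-Prym map for sums of several points is inverted in special cases in \cite{FMS,Sheinman}. The solution below builds on results of Fay \cite{Fay} and Welters \cite{Welters}; compare \cite{IzadiPauly} for unramified covers. The use of monodromy to exclude simple formulas for orbits follows Arnold and Vassiliev \cite{AV} and Singer \cite{Singer}. The closest monodromy results we know are those of Katz \cite{KatzTwist} for twists by general functions of large degree. In our case the function is prescribed by the metric and may have small degree.

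\section{Equations of motion}

We consider metrics of Carter's separable form \cite{Carter},
\begin{equation}\label{metric}
ds^2=\frac{\Delta}{\rho^2}(dt-\chi\,d\varphi)^2-\frac{\rho^2}{\Delta}dr^2-\frac{\rho^2}{\Delta_\theta}d\theta^2-\frac{\Delta_\theta\sin^2\theta}{\rho^2}(a\,dt-\Sigma\,d\varphi)^2 ,
\end{equation}
with $\Sigma=r^2+a^2+\ell^2$, $\chi=a\sin^2\theta-2\ell\cos\theta$ and $\rho^2=r^2+(\ell+a\cos\theta)^2$. Here $a$ is the rotation parameter, $\ell$ is the NUT charge, and $\Delta_\theta$ is at most quadratic in $\cos\theta$. The function $\Delta(r)\not\equiv0$ is \emph{any algebraic function}. Up to a rescaling of $t$ and $\varphi$, the Kerr-Newman-NUT-de Sitter metrics have this form with a polynomial $\Delta$ of degree at most four.

Let $E\neq0$, $L$ and $K$ be the energy, the axial angular momentum and the Carter constant. Put $\epsilon=1$ for massive particles and $\epsilon=0$ for light, and write
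\[
x=r^2,\qquad \beta=aL/E-a^2-\ell^2 .
\]
In Mino time \cite{Mino}, $ds=\rho^2d\lambda$, the Hamilton-Jacobi equation gives
\begin{align}
\Big(\frac{dr}{d\lambda}\Big)^2&=E^2(x-\beta)^2-\Delta\,(\epsilon x+K)=:R, \label{radial}\\
\Big(\frac{d\theta}{d\lambda}\Big)^2&=\Delta_\theta\big(K-\epsilon(\ell+a\cos\theta)^2\big)-\frac{(L-\chi E)^2}{\sin^2\theta},\\
\frac{d\varphi}{d\lambda}&=\frac{aE(x-\beta)}{\Delta}+\frac{L-\chi E}{\Delta_\theta\sin^2\theta},\label{phi}\\
\frac{dt}{d\lambda}&=\frac{\Sigma E(x-\beta)}{\Delta}+\frac{\chi(L-\chi E)}{\Delta_\theta\sin^2\theta}.
\end{align}
The angular terms do not involve $\Delta$. They lead to a polynomial of degree at most six in $\cos\theta$ and are covered by the methods in \cite{Hackmann,GrunauKunz}. It remains to solve \eqref{radial} and to integrate the radial parts of $d\varphi$, $dt$ and $ds$. Each of these is $d\lambda$ times a rational function of $x$ and $\Delta$.

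For $a=\ell=0$, $\Delta_\theta=1$, $\Delta=r^2f$ and $K=L^2$ we have $\varphi=L\lambda$ in the equatorial plane. The equations then describe a static spherical metric with $g_{tt}=-1/g_{rr}=f$ in any dimension $d\ge4$. Our main example is the Lovelock family
\begin{equation}\label{lovelock}
f=1-r^2\psi,\qquad W(\psi)=\frac{2M}{r^{d-1}},\qquad M\neq0,
\end{equation}
where $W$ is a polynomial of degree $m$ with simple roots. Einstein gravity has $m=1$ and Gauss-Bonnet gravity has $m=2$. The cosmological constant vanishes if $W(0)=0$. The Kehagias-Sfetsos metric is the case $d=4$, $W=\psi+\alpha\psi^2$ with $\alpha\ne0$. The same metric describes the four-dimensional Gauss-Bonnet black hole of \cite{GlavanLin}.

\section{Algebro-geometric methods}

Let $X$ be the compact Riemann surface with function field $\mathbb C(x,\Delta)$, and let $g_X$ be its genus. It depends only on the metric. The radial motion takes place on the double cover
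\begin{equation}\label{curve}
C:\quad w^2=xR,\qquad d\lambda=\frac{dx}{2w}.
\end{equation}
Its $B$ branch points are the points of $X$ where $xR$ has odd order. We assume $B>0$, which holds for instance if the orbit has a simple turning point at $r\neq0$. By the Riemann-Hurwitz formula, $C$ has genus
\begin{equation}\label{p}
g=g_X+p,\qquad p=g_X-1+\tfrac12B .
\end{equation}
Call a differential \emph{odd} if it changes sign under the involution $\iota:w\mapsto-w$. All the differentials we need are odd, and exactly $p$ independent holomorphic differentials are odd.

We will use two consequences of $B\ge6$. First, the odd holomorphic differentials are the sections of a line bundle on $X$ of degree $2g_X-2+B/2\ge2g_X+1$. This bundle is very ample, so their quotients generate $\mathbb C(X)$. Second, if also $g_X\ge1$, then $C$ is not hyperelliptic. Otherwise the Castelnuovo-Severi inequality would give $g\le2g_X+1$.

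As an example we count the branch points for \eqref{lovelock}. Put $\nu=1$ for odd $d$ and $\nu=2$ for even $d$, and let
\[
\xi=r^{-2/\nu},\qquad u=\xi^\nu=r^{-2},\qquad k=\tfrac{\nu}{2}(d-1),\qquad c=\gcd(k,m).
\]
Then $X$ is the curve $W(\psi)=2M\xi^k$, with $2g_X=(k-1)(m-1)+1-c$, and
\begin{equation}\label{F}
d\varphi=\frac{L\,du}{2\sqrt F},\qquad F=u^4xR=E^2u-(u-\psi)(\epsilon+L^2u).
\end{equation}
At each of the $c$ points at infinity, $\xi$ and $\psi$ have poles of orders $m/c$ and $k/c$. Hence $F$ has a pole of order $N/c$, where $N=\nu m+\max(k,\nu m)$. (If $k=\nu m$, we exclude the mass for which $2M$ is the leading coefficient of $W$.) For $\epsilon=1$, the only zero of $F$ that does not move with $E$ and $L$ is $\xi=\psi=0$. It lies on $X$ if $W(0)=0$ and has order $\nu$. The other zeros are generically simple, so
\begin{equation}\label{B}
B=N+c\,[N/c\text{ odd}]-2\,[d\text{ even and }W(0)=0].
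\end{equation}
A bracket equals $1$ if its condition holds and $0$ otherwise. In particular $B\ge6$ whenever $g_X\ge1$.

For Gauss-Bonnet gravity in even dimension this gives $p=d-1$ without a cosmological constant and $p=d$ with one. In odd dimension $p=(d-1)/2$, except that $p=(d-3)/2$ for $d\equiv5\pmod 8$. For light in the Kehagias-Sfetsos metric, $N=8$ and $F$ has two fixed double zeros, so $B=4$. Table~\ref{tab} lists some cases.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
space-time & $g_X$ & $B$ & $g$ & $p$\\
\midrule
Kerr-Newman-NUT & 0&4&1&1\\
Kerr-Newman-NUT-de Sitter & 0&6&2&2\\
Kehagias-Sfetsos, light & 1&4&3&2\\
Kehagias-Sfetsos & 1&6&4&3\\
Gauss-Bonnet, $d=5$ & 0&4&1&1\\
Gauss-Bonnet, $d=6$, $W(0)=0$ & 2&8&7&5\\
Gauss-Bonnet, $d=7$ & 1&6&4&3\\
\bottomrule
\end{tabular}
\caption{Generic values, for massive particles unless stated otherwise.}
\label{tab}
\end{table}

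Elliptic and hyperelliptic curves are covered by the work cited above, so suppose that $g\ge3$ and $C$ is not hyperelliptic. Then $g_X\ge1$. Choose canonical cycles $a_i,b_i$ and normalized holomorphic differentials $v=(v_1,\dots,v_g)$, with period matrix $\tau$ and Riemann theta function $\vartheta$. For a fixed point $P_0$ of $\iota$ put
\begin{equation}
z(P)=\int_{P_0}^P(v-\iota^*v)=\int_{\iota P}^Pv .
\end{equation}
This vector stays in a $p$-dimensional subspace of $\mathbb C^g$. The image of that subspace in the Jacobian $J(C)$ is the Prym variety $\mathcal P$.

Second order theta functions are the linear combinations of the $2^g$ even functions
\[
\sum_{n\in\mathbb Z^g+s}\exp(2\pi i\,n^t\tau n+4\pi i\,n^tz),\qquad s\in\{0,\tfrac12\}^g .
\]
Let $\mathcal N$ be the space of those that are $O(|z|^4)$ at the origin of $\mathbb C^g$. For a holomorphic differential $\omega=\sum c_iv_i$ write $z_\omega=\sum c_iz_i$, and choose second order theta functions with
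\begin{equation}\label{T}
T_{\omega\omega'}(z)=z_\omega z_{\omega'}+O(|z|^4).
\end{equation}
We show below that they exist. Both $\mathcal N$ and the $T_{\omega\omega'}$ are found from a finite linear system whose coefficients are theta constants.

For integrals with poles we need one more function. Let $Q\in C$ and let $Q'$ be a general auxiliary point. Choose a canonical divisor $Q+Q'+D+D'$ of distinct points, with $\deg D=\deg D'=g-2$ and
\begin{equation}\label{nonspecial}
h^0(Q+D)=h^0(Q'+D)=1 .
\end{equation}
This choice is also justified below. Let $e$ be a zero of $\vartheta$ that corresponds to $Q+D$ under Riemann's vanishing theorem. Put $e'=e+\int_Q^{Q'}v$, along a path that does not cross the canonical cycles, and define
\begin{equation}\label{Pi}
\Pi(z;Q)=\frac12\log\frac{\vartheta(e'+z)\,\vartheta(e-z)}{\vartheta(e+z)\,\vartheta(e'-z)} .
\end{equation}

\begin{theorem}\label{thm:solution}
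Let $\Delta$ be algebraic, let $\epsilon$ be $0$ or $1$, and let $C$ be non-hyperelliptic.
\begin{enumerate}
\item[(a)] The curve $Z=z(C)$ is the common zero set of $\mathcal N$ in $\mathcal P$, apart from at most two isolated points if $g=4$. The map $z$ is injective away from the fixed points of $\iota$.
\item[(b)] On $Z$, the functions $r^2$ and $\Delta$ are rational in the quotients of the $T_{\omega\omega'}$. For odd holomorphic differentials $\eta,\eta'$,
\begin{equation}\label{ratio}
\frac{\eta}{\eta'}(P)=\frac{T_{\eta\eta}}{T_{\eta\eta'}}\big(z(P)\big).
\end{equation}
\item[(c)] Let $\Omega$ be an odd meromorphic differential, with principal part $\sum_{j\ge0}c_{Q,j}\zeta^{-j-1}d\zeta$ in a local coordinate $\zeta$ at each pole $Q$. Up to a constant,
\begin{equation}\label{integral}
\int^P\Omega=\frac12\sum_i z_i\oint_{a_i}\Omega+\frac12\sum_{Q,j}\frac{c_{Q,j}}{j!}\,\partial_Q^{\,j}\Pi(z;Q),\qquad z=z(P).
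\end{equation}
Here $\partial_Q$ moves $Q$ in the coordinate $\zeta$, and the same fixed $Q'$ is used throughout.
\end{enumerate}
Indeterminate quotients are understood as limits along the curve.
\end{theorem}

\begin{proof}
(a) By Welters' theorem \cite{Welters}, the common zero set of $\mathcal N$ in $J(C)$ is the surface of differences $P-P'$, together with at most two further points if $g=4$. If $P-P'\in\mathcal P$, its norm in $J(X)$ vanishes. Since $g_X\ge1$, the two points have the same image in $X$, so $P'=P$ or $P'=\iota P$. If $z(P)=z(P')$, then $P+\iota P'$ and $P'+\iota P$ are linearly equivalent. They are therefore equal, as $C$ is not hyperelliptic. Thus $P=P'$ or both points are fixed by $\iota$.

(b) The functions $\vartheta(e+z)\vartheta(e-z)$, $e\in\mathbb C^g$, span the second order theta functions. Their expansion is
\[
\vartheta(e)^2+\sum_{i,j} q_{ij}(e)z_iz_j+O(|z|^4),\qquad q_{ij}=\vartheta\,\partial_i\partial_j\vartheta-\partial_i\vartheta\,\partial_j\vartheta .
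\]
The functions $\vartheta^2$ and $q_{ij}$, $i\le j$, are linearly independent. Indeed, a relation would confine the gradient of $\vartheta$ along $\vartheta=0$ to a quadric, whereas the Gauss map of the theta divisor is dominant. So the constant and quadratic terms can be prescribed, which proves that \eqref{T} can be solved.

Let $\mathcal E$ be the prime form and $\mathcal B$ the normalized fundamental bidifferential. Fay's identity \cite[Cor.~2.12]{Fay} states that, for $z=\int_{P'}^Pv$,
\[
\vartheta(e+z)\vartheta(e-z)=\mathcal E(P,P')^2\Big[\vartheta(e)^2\mathcal B(P,P')+\sum_{i,j} q_{ij}(e)v_i(P)v_j(P')\Big].
\]
By linearity,
\[
T_{\omega\omega'}(z)=\tfrac12\mathcal E(P,P')^2\big[\omega(P)\omega'(P')+\omega'(P)\omega(P')\big].
\]
Setting $P'=\iota P$ gives \eqref{ratio}. In general the quotients of the $T_{\omega\omega'}$ determine the symmetric product of the vectors $v(P)$ and $v(\iota P)$ up to scale, and hence the unordered pair of their directions. The canonical map is injective, so they determine the point of $X$. They therefore generate $\mathbb C(X)$.

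(c) We first justify \eqref{nonspecial}. The canonical system with $Q$ subtracted has no base point. By Bertini's theorem, for all but finitely many $Q'$ there is a canonical divisor of distinct points through $Q$ and $Q'$. The vectors $v$ at its points span a space of dimension $g-1$.

Suppose that the divisor splits into nonempty parts $D_1,D_2$ whose spans form a direct sum. These spans have dimensions $g-h^0(D_2)$ and $g-h^0(D_1)$, so $h^0(D_1)+h^0(D_2)=g+1$. This is equality in Clifford's theorem, which is impossible here. In a set of vectors without such a splitting, any two lie in a common minimal dependent subset \cite{Whitney}. Take one containing $Q$ and $Q'$, remove $Q'$, and extend it to a basis $Q+D$. Then $Q'+D$ is also a basis, which is \eqref{nonspecial} by Riemann-Roch. All conditions are open, so $e$ and $e'$ can be chosen to depend holomorphically on $Q$.

By Riemann's vanishing theorem, the zero divisor of $\vartheta(e+\int_{P'}^Pv)$ on $C\times C$ consists of
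\[
P=P',\qquad P'\in Q+D,\qquad P\in Q'+D' .
\]
For $e'$ the points $Q$ and $Q'$ are exchanged. Let $\omega_{QQ'}$ be the differential with simple poles of residues $1$ at $Q$ and $-1$ at $Q'$ and with vanishing $a$-periods. Then
\[
\frac{\vartheta(e'+\int_{P'}^Pv)}{\vartheta(e+\int_{P'}^Pv)}=\mathrm{const}\cdot\exp\int_{P'}^P\omega_{QQ'},
\]
because both sides have the same divisor and the same multipliers. Dividing by the same identity with $P$ and $P'$ exchanged gives $\Pi(z(P);Q)=\int_{\iota P}^P\omega_{QQ'}$.

The differential $\partial_Q^j\omega_{QQ'}/j!$ has principal part $\zeta^{-j-1}d\zeta$ at $Q$. The residues of $\Omega$ sum to zero, so $\Omega-\sum c_{Q,j}\partial_Q^j\omega_{QQ'}/j!$ is holomorphic. It has the same $a$-periods as $\Omega$. Finally $\int_{\iota P}^P\Omega=2\int^P\Omega$ up to a constant, since $\Omega$ is odd.
\end{proof}

Theorem~\ref{thm:solution} solves the radial problem. Formula \eqref{integral} for $\Omega=d\lambda$ and the equations $\mathcal N=0$ determine $z(\lambda)$ by continuation from the initial point. Part (b) then gives $r(\lambda)$, and part (c) gives the radial parts of $\varphi$, $t$ and $s$. The solution is implicit in the same sense as the genus two solution in \cite{Hackmann}, with $\mathcal N=0$ in place of $\sigma=0$.

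For the Lovelock family with $g_X\ge1$ and generic $E,L$, the result is particularly short. The odd differentials
\[
\eta_1=\frac{d\varphi}{W'(\psi)},\qquad \eta_2=\xi\,\eta_1
\]
are holomorphic. Indeed, $d\xi/W'(\psi)$ is regular and nonzero at finite points, and the factor $\xi^{\nu-1}$ in $du$ cancels the fixed double zeros of $F$ under the root. At infinity, $\eta_2$ has order $(2g_X-2+N/2-\nu m)/c\ge0$ in a local coordinate of $X$. Writing $T_{ij}=T_{\eta_i\eta_j}$, we obtain in every dimension and at every Lovelock order
\begin{equation}\label{radius}
r^{2/\nu}=\frac{T_{11}(z)}{T_{12}(z)},\qquad z\in Z .
\end{equation}

In the Kehagias-Sfetsos case $F\sim-L^2\xi^4$ at the double pole of $\xi$. So $d\varphi$ has simple poles with residues $\pm2i$ at the two points $Q_\pm$ over $r=0$, and it has no others. The orbit is
\begin{equation}\label{KSsolution}
r=\frac{T_{11}(z)}{T_{12}(z)},\qquad
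\varphi-\varphi_0=\frac12\sum_jz_j\oint_{a_j}d\varphi+i\,\Pi(z;Q_+)-i\,\Pi(z;Q_-).
\end{equation}
For massive particles $z$ has three independent components. For light, with $y=d\xi/d\varphi$, the curve $C$ is
\begin{equation}\label{light}
y^2=\psi-\xi^2+E^2/L^2,\qquad \psi+\alpha\psi^2=2M\xi^3 .
\end{equation}
Eliminating $\psi$ gives a plane quartic of genus three, which is therefore not hyperelliptic. Now $z$ has two independent components and $\mathcal N$ is spanned by one function, just as for Schwarzschild-de Sitter space-time.

\medskip
We now ask whether fewer variables could suffice. An \emph{algebraic substitution} is a nonconstant map $\phi:\tilde C\to C$ of compact Riemann surfaces. We say that $d\lambda$ \emph{reduces to dimension $q$} if, for some such map,
\begin{equation}\label{reduction}
\phi^*d\lambda=\sum_i\phi_i^*\Omega_i .
\end{equation}
Here each $\phi_i$ maps $\tilde C$ to a curve of genus at most $q$ or to an abelian variety of dimension at most $q$, and $\Omega_i$ is a closed meromorphic one-form there. Algebraic and logarithmic terms are included as genus zero. For $q=1$ this means that $\lambda$ is a finite sum of elliptic integrals of the three kinds and elementary terms. Formula \eqref{integral} is a reduction to dimension $p$. From now on $C$ may also be hyperelliptic.

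\begin{theorem}\label{thm:minimal}
Let $\epsilon=1$, fix $\beta$, and suppose that $p\ge2$ for generic $E$ and $K$. For all but finitely many $E$, the following hold for all but countably many $K$.
\begin{enumerate}
\item[(a)] The differential $d\lambda$ does not reduce to a dimension smaller than $p$.
\item[(b)] If $B\ge6$ and an algebraic substitution turns $d\lambda$ into a single differential on a curve $C_1$, then $C_1$ maps onto $C$. If also $g_X\ge1$, then $C_1$ is not hyperelliptic, whatever its genus.
\end{enumerate}
All these conclusions also hold for light in the Kehagias-Sfetsos metric, with $p=2$, for all but countably many $E/L$.
\end{theorem}

The proof needs two lemmas. For the first, let $h\ne0$ and $V$ be meromorphic functions on $X$, with $n=\deg V\geq2$, and let $\mu\neq0$ be a meromorphic differential on $X$. Consider the family
\begin{equation}\label{family}
C_K:\ w^2=h\,(V-K),\qquad \Omega=\mu/w .
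\end{equation}
Let $H$ be the odd part of $H_1(C_K,\mathbb C)$. It has dimension $2p$ and carries the intersection form $\langle\cdot,\cdot\rangle$. Loops in the $K$-plane, with finitely many values removed, generate a monodromy group $G\subset\mathrm{Sp}(H)$. Call a point of $X$ \emph{ordinary} if $h$ is finite and nonzero there and $\mu$ has no pole. All fibres of $V$ below are taken over finite values.

\begin{lemma}\label{lem:monodromy}
Assume the following.
\begin{enumerate}
\item[(i)] The monodromy group of $V$ is the symmetric group $S_n$.
\item[(ii)] Some fibre $V^{-1}(K_0)$ consists of ordinary points and contains exactly one critical point. That point is simple and is not a zero of $\mu$.
\item[(iii)] If $n\ge3$, then $h=1$ or every fibre contains a non-critical ordinary point. If $n=2$, some fibre consists of an ordinary point and a point $P_*$ where $h$ has odd order.
\end{enumerate}
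Then $G$ is Zariski dense in $\mathrm{Sp}(H)$, and some period of $\Omega$ is a non-algebraic function of $K$.
\end{lemma}

\begin{proof}
\emph{Irreducibility.} Let $\mathcal F$ be the direct image under $V$ of the rank one local system of $\sqrt h$. Its monodromy acts by signed permutations on a basis $e_1,\dots,e_n$. By (ii) it contains the reflection in $e_1-e_2$. By (i), the orbit of $\pm(e_1-e_2)$ contains $e_i-e_j$ or $e_i+e_j$ for each $i\neq j$.

Let $n\ge3$. If both signs occur for one pair, they occur for all pairs. The reflections then generate the Weyl group of type $D_n$, and $\mathcal F$ is irreducible. Otherwise we can choose the signs of the basis so that the orbit is $\{e_i-e_j\}$. Every monodromy matrix is then plus or minus a permutation matrix. By (iii) the sign is plus for each loop around a finite value, and these loops generate the group. So $\mathcal F$ is the sum of a trivial system and an irreducible one of rank $n-1\ge2$. For $n=2$, the group contains the exchange and $\mathrm{diag}(-1,1)$, so $\mathcal F$ is irreducible.

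The odd cohomology of $C_K$ is $H^1(\mathbb P^1,j_*(\mathcal F\otimes\mathcal L_K))$. Here $\mathcal L_K$ is the local system of $\sqrt{V-K}$ on the $V$-line, and $j$ is the inclusion of the punctured line. As $K$ varies, this is Katz's middle convolution $MC_{-1}(\mathcal F)$. Middle convolution sends the trivial system to zero, and it sends an irreducible system of rank at least two to an irreducible one; see \cite{KatzRigid} and \cite[Thms.~1.1 and 2.4]{DR}. Hence $G$ acts irreducibly on $H$.

\emph{Density.} As $K\to K_0$, two branch points meet along a short arc. Its preimage is an odd cycle $\delta_0$. By the Picard-Lefschetz formula, $G$ contains the transvection $\gamma\mapsto\gamma\pm\langle\gamma,\delta_0\rangle\delta_0$. If $n=2$, a moving branch point also meets $P_*$, and $G$ contains the square of the corresponding transvection. Let $\mathcal D$ be the union of the $G$-orbits of these one or two cycles. It spans $H$, provided that it contains a nonzero class.

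Let $I$ be the set of the $n$ moving branch points, with $P_*$ added if $n=2$. Each member of $\mathcal D$ is the preimage of an arc between two points of $I$, and by (i) every pair occurs. If two arcs share exactly one endpoint, their preimages have odd intersection number. Indeed, the common endpoint contributes one crossing, and each interior crossing contributes two. Since $|I|\ge3$, the classes in $\mathcal D$ are nonzero, and any two are joined by a chain with nonzero consecutive intersections.

Let $\mathfrak g\subset\mathfrak{sp}(H)=\mathrm{Sym}^2H$ be the Lie algebra of the Zariski closure of $G$. It contains $\delta^2$ for each $\delta\in\mathcal D$. We finish by a standard argument, compare \cite[Lemma~5.11]{Deligne}. Suppose $\langle\delta',\delta''\rangle\ne0$. Then the bracket $[\delta'^2,\delta''^2]$ shows that $\delta'\delta''\in\mathfrak g$. Up to a common nonzero factor,
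\[
[\delta\delta',\delta''^2]=\langle\delta',\delta''\rangle\,\delta\delta''+\langle\delta,\delta''\rangle\,\delta'\delta'' ,
\]
so $\delta\delta'\in\mathfrak g$ implies $\delta\delta''\in\mathfrak g$. Following the chains gives all products of members of $\mathcal D$. Thus $\mathfrak g=\mathfrak{sp}(H)$.

\emph{Periods.} At the critical point in (ii) write $V=K_0+\zeta^2$ and $\mu/\sqrt h=A(\zeta)d\zeta$, with $A(0)\ne0$. Then $\oint_{\delta_0}\Omega\to\pm2\pi iA(0)$ as $K\to K_0$. Take a cycle $\gamma$ with $\langle\gamma,\delta_0\rangle\neq0$. Each turn around $K_0$ adds the same nonzero function $\pm\langle\gamma,\delta_0\rangle\oint_{\delta_0}\Omega$ to $\oint_\gamma\Omega$. This period therefore has infinitely many branches.
\end{proof}

The second lemma is a form of Abel's theorem. Call a differential on $C$ \emph{elementary} if it equals $dG_0+\sum c_j\,dG_j/G_j$, with meromorphic functions $G_j$ and constants $c_j$.

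\begin{lemma}\label{lem:abel}
Let $Y$ be a curve or an abelian variety. Let $\mathcal T$ be an operator from closed meromorphic one-forms on $Y$ to differentials on $C$, built with integer coefficients from pull-backs to curves and traces between curves. If $\mathcal T$ induces the zero map $\mathrm{Pic}^0(Y)\to J(C)$, then every $\mathcal T\Omega$ is elementary.
\end{lemma}

\begin{proof}
Every $\Omega$ is a linear combination of forms of two types: forms without residues, and logarithmic forms with integer residues and purely imaginary periods. The operator preserves both types and is zero on $H^1(Y,\mathbb C)$. The image of a form of the first type thus has no periods and is exact. For the second type, the residue divisor of the image is principal, say the divisor of $G$. Subtracting $dG/G$ leaves a holomorphic differential with purely imaginary periods, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
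\emph{Step 1: Lemma~\ref{lem:monodromy} applies to massive particles.} The curve \eqref{curve} has the form \eqref{family} with
\[
h=x\Delta,\qquad \mu=\tfrac12dx,\qquad V=E^2U-x,\qquad U=(x-\beta)^2/\Delta .
\]
Since $\mathbb C(x,U)=\mathbb C(X)$, the pair $(x,U)$ maps $X$ birationally onto a plane curve $\Gamma$. It is not a line, for otherwise $C$ would be the double cover of the $x$-line defined by $xU(V-K)$, of degree at most three, and $p\le1$.

The fibres of $V$ are cut out on $\Gamma$ by the parallel lines $E^2U-x=K$. So $V$ is the projection from a point at infinity that moves with $E^2$. Pirola and Schlesinger \cite[Thm.~1.1]{PS} proved that, for an irreducible plane curve of degree at least two with arbitrary singularities, all but finitely many centres of projection give the full symmetric group. This is (i). We may also assume that the centre is not on $\Gamma$, so that $n=\deg\Gamma$.

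Call an affine point of $\Gamma$ special if it is singular or is the image of a zero or pole of $h$ or $\mu$. Only finitely many lines are bitangents, inflectional tangents, lines through two special points, or lines through a special point that are tangent to some branch of $\Gamma$. We exclude their slopes. The function $dx/dU$ is not constant, so almost every slope is that of a tangent at an affine point. This gives (ii).

A line of the pencil through a special point meets $\Gamma$ there with multiplicity at most $n-1$. Its other intersections are transversal and not special. Any other line of the pencil has at least $n-2$ such intersections. This gives (iii) for $n\ge3$. If $n=2$, then $g_X=0$ and $B\ge6$. At most four branch points are moving points or poles of $V$, so $P_*$ exists and (iii) holds again.

\emph{Step 2: it also applies to \eqref{light}.} Here $h=1$, $\mu=d\xi$ and $V=\psi-\xi^2$, with parameter $-E^2/L^2$. The function $V$ has a single pole, of order four, on the elliptic curve $X$. Its total branching over finite values is therefore five, so some fibre gives an odd permutation. If this were a four-cycle over the value $V_0$, then
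\[
W(\xi^2+V_0)-2M\xi^3=\alpha(\xi-\xi_0)^4 .
\]
The linear term forces $\xi_0=0$, and then $M=0$. So the permutation is a transposition. This gives (ii), because $d\xi$ and $d\psi$ have no common zero. An imprimitive monodromy group would make $V$ factor through a map of degree two ramified at its pole. Then $V$ would be a function of $\xi$ alone, which is false. A primitive group with a transposition is $S_4$, so (i) holds.

\emph{Step 3: $\mathrm{End}(\mathcal P)=\mathbb Z$ for all but countably many $K$.} Work on the universal cover of the punctured $K$-plane. There the odd rational homology is constant, and its real span carries the complex structure $J_K$ of $\mathcal P$. A given rational endomorphism commutes with $J_K$ either on a discrete set or everywhere. In the second case it commutes with all $G$-conjugates of $J_K$, and by density with all $\mathrm{Sp}(2p,\mathbb R)$-conjugates. These span the simple Lie algebra $\mathfrak{sp}(2p,\mathbb R)$, so the endomorphism is scalar. There are only countably many rational endomorphisms, and the claim follows. In particular $\mathcal P$ is simple.

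\emph{Step 4: $d\lambda$ is not elementary for all but countably many $K$.} In an elementary expression we may take the divisors of $G_1,G_2,\dots$ to be linearly independent. Then the $c_j$ are rational combinations of the residues, and each period is $2\pi i$ times such a combination. The residues of $d\lambda$ are algebraic in $K$. The non-algebraic period from Lemma~\ref{lem:monodromy} therefore agrees with each of these countably many combinations only on a discrete set.

\emph{Step 5: proof of (a).} Suppose that \eqref{reduction} holds with $q<p$. The operator $(1-\iota^*)\phi_*\phi_i^*$ induces a homomorphism from an abelian variety of dimension less than $p$ to the simple variety $\mathcal P$. This homomorphism is zero. Apply $(1-\iota^*)\phi_*$ to \eqref{reduction}. Lemma~\ref{lem:abel} shows that $2(\deg\phi)\,d\lambda$ is elementary, contrary to Step~4.

\emph{Step 6: proof of (b).} Let $\phi^*d\lambda=\phi_1^*\Omega_1$, with $\phi_1:\tilde C\to C_1$. After enlarging $\tilde C$ we may assume that $\phi_1$ is Galois. Let $\sigma$ be a deck transformation and put $\phi'=\phi\circ\sigma$. The operator
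\[
\Phi=(\phi^*-\phi'^*)(1-\iota^*)
\]
annihilates $d\lambda$. Its adjoint on the Jacobians is $\Phi^\dagger=(1-\iota^*)(\phi_*-\phi'_*)$. By Step~3, $\Phi^\dagger\Phi=\kappa(1-\iota^*)$ on $J(C)$ for an integer $\kappa$. Lemma~\ref{lem:abel}, applied to the difference of the two sides, shows that $2\kappa\,d\lambda$ is elementary. Hence $\kappa=0$, and positivity of the adjoint gives $\Phi=0$ on $J(C)$.

Thus $\phi^*\eta=\phi'^*\eta$ for all odd holomorphic $\eta$. If $B\ge6$, the quotients of these differentials generate $\mathbb C(X)$, so $\phi'$ is $\phi$ or $\iota\circ\phi$. The second case would change the sign of $\eta$, so $\phi'=\phi$. For \eqref{light}, the two maps agree on $\xi=\eta_2/\eta_1$ and on $y=d\xi/d\varphi$, so again $\phi'=\phi$. Therefore $\phi$ descends to a map from $C_1$ onto $C$. Every image of a hyperelliptic curve is rational, elliptic or hyperelliptic, which proves the last assertion.
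\end{proof}

Part (b) settles the point left open in \cite{EnolskiiKS}, in the following precise sense. For generic constants of motion, no algebraic substitution turns the Kehagias-Sfetsos orbit integral into a hyperelliptic integral, either for massive particles or for light. Part (a) allows us to determine the range of the elliptic method.

\begin{theorem}\label{thm:elliptic}
Let $a\neq0$, $\epsilon=1$, and let $\Delta$ be algebraic. Then $\lambda(r)$ reduces to elliptic integrals and elementary terms on a nonempty open set of $(E,L,K)$ if and only if
\begin{equation}\label{list}
\Delta=c_2r^2+c_1r+c_0\qquad\text{or}\qquad\Delta=c_4r^4+c_2r^2+c_0+c_{-2}r^{-2}.
\end{equation}
\end{theorem}

\begin{proof}
In the first case $R$ has degree at most four in $r$, and in the second $xR$ has degree at most four in $x$. For the converse, note that $\beta$, $E$ and $K$ are independent when $a\ne0$. So Theorem~\ref{thm:minimal} gives $p\le1$ for generic values.

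Let $D_0$ be the smallest divisor on $X$ that bounds the poles of $1,x,x^2,\Delta$ and $x\Delta$. The coefficients of these functions in $R$ are linearly independent functions of $(\beta,E,K)$. Generically, therefore,
\[
\mathrm{div}\,R=V^{-1}(K)-D_0 .
\]
Hence $n=\deg D_0\ge2\deg x$, and $B$ equals $n$ plus the number of points where $\mathrm{div}\,x-D_0$ is odd.

If $\deg x\ge2$, then \eqref{p} forces $g_X=0$, $B=n=4$ and $\deg x=2$. So $D_0$ is twice the pole divisor of $x$, and $\mathrm{div}\,x$ is even. Thus $r$ is a global coordinate on $X$, and both $\Delta$ and $r^2\Delta$ are polynomials of degree at most four. This is the first family.

If $\deg x=1$, write $\Delta=A_1(x)/A_2(x)$ in lowest terms. Then
\[
n=\max(\deg A_2+2,\ \deg A_1+1),
\]
and $n$ plus the number of roots of $xA_2$ of odd multiplicity is at most four. This excludes $\deg A_2\ge3$. It also excludes $\deg A_2=2$, because a cubic has a root of odd multiplicity. If $\deg A_2=1$, it forces $A_2\propto x$ and $\deg A_1\le3$. If $A_2$ is constant, it forces $\deg A_1\le2$. These two cases give the second family.
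\end{proof}

Only the first family in \eqref{list} contains a mass term linear in $r$. Among all algebraic functions with $\Delta=r^2-2Mr+o(r)$ at infinity and $M\ne0$, elliptic radial motion therefore singles out the Kerr-Newman-NUT function $r^2-2Mr+c_0$.

\section{Observables}

Consider a bound timelike orbit between simple turning points $0<r_{\rm p}<r_{\rm a}$, in a region where $\Delta$ is analytic and positive. The interval between them defines an arc in $X$, and its preimage is an odd cycle $\gamma$ on $C$. The radial period in Mino time is $2\varLambda_r=\oint_\gamma d\lambda$. Let $2\varLambda_\theta$ be the period of $\theta(\lambda)$, and let $\Upsilon_\varphi$ be the Mino time average of \eqref{phi}. With the definitions of \cite{Hackmann}, which build on \cite{Schmidt,FujitaHikida}, the periastron shift and the Lense-Thirring effect are
\begin{equation}\label{obs}
\Delta_{\rm P}=2\varLambda_r\Upsilon_\varphi-2\pi\,\mathrm{sign}\,L,\qquad
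\Delta_{\rm LT}=2\varLambda_\theta\Upsilon_\varphi-2\pi\,\mathrm{sign}\,L .
\end{equation}
The radial contribution to $2\varLambda_r\Upsilon_\varphi$ is $\oint_\gamma aE(x-\beta)\Delta^{-1}d\lambda$. For non-hyperelliptic $C$, both complete integrals are the increments of \eqref{integral} as $z$ runs along the orbit through the lattice vector $2\oint_\gamma v$. For example, in the Kehagias-Sfetsos metric with $L>0$, the increment of $\varphi$ in \eqref{KSsolution} is $\Delta_{\rm P}+2\pi$.

A complete integral can be simpler than the incomplete one, so the observables need their own lower bound. We say that a function of $K$ \emph{has order less than $q$} if it lies in a finite tower of differential fields over $\mathbb C(K)$ of the following kind. Each step adjoins algebraic functions, or all solutions of a homogeneous linear differential equation of order less than $q$ with coefficients in the preceding field.

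Order less than three already includes elementary functions, iterated quadratures, elliptic integrals of all three kinds, and Gauss hypergeometric functions, with any previously constructed arguments. Abelian integrals on algebraic families of curves of genus $g'\ge1$ need only equations of order at most $2g'$ and quadratures.

\begin{theorem}\label{thm:observables}
Let $\epsilon=1$, fix $\beta$, and let $p\ge2$. Let $E$ lie outside the finite set excluded in Theorem~\ref{thm:minimal}. Then on any interval of bound orbits, $\varLambda_r(K)$ does not have order less than $2p$.
\end{theorem}

\begin{proof}
The class of $\gamma$ in $H$ is nonzero. Indeed, it has odd intersection with the preimage of an arc from one turning point to a third branch point.

Remove from $C$ the points over the poles of $V$ and over the non-ordinary points of $X$. Let $\tilde H$ be the odd homology of this punctured curve, and let $\mathcal S$ be the space of periods of $d\lambda$, regarded as germs in $K$. The maps $\tilde H\to H$ and $\tilde H\to\mathcal S$ are surjective and commute with monodromy. By irreducibility, the kernel of the second map has image $0$ or $H$ under the first. If the image were $H$, all periods would be linear combinations of residues and thus algebraic, contrary to Lemma~\ref{lem:monodromy}. So there is an equivariant surjection $\mathcal S\to H$ that sends $2\varLambda_r$ to the class of $\gamma$.

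The periods have moderate growth, so $\mathcal S$ is the solution space of a Fuchsian equation over $\mathbb C(K)$. Its differential Galois group $G_0$ is the Zariski closure of its monodromy group \cite{vdPS}. By Lemma~\ref{lem:monodromy}, $G_0$ maps onto $\mathrm{Sp}(H)$.

Now take a tower $\mathbb C(K)=k_0\subset\dots\subset k_s$ of the stated kind with $q=2p$. We may take its algebraic steps to be Galois. Let $G_i$ be the Galois group of the equation over $k_i$. Then $G_{i+1}$ is normal in $G_i$, and $G_i/G_{i+1}$ is a quotient of $\mathrm{Gal}(k_{i+1}/k_i)$. The latter group is finite or lies in $\mathrm{GL}(2p-1,\mathbb C)$. By Levi's theorem its Lie algebra has no quotient $\mathfrak{sp}(H)$, since $\mathfrak{sp}(H)$ has no faithful representation of dimension less than $2p$. As $\mathfrak{sp}(H)$ is simple, induction shows that every $G_i$ maps onto $\mathrm{Sp}(H)$. If $\varLambda_r$ belonged to $k_s$, then $\mathrm{Sp}(H)$ would fix the nonzero class of $\gamma$. This is impossible.
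\end{proof}

In a static metric with $L>0$ we have $\Delta_{\rm P}=2\sqrt K\varLambda_r-2\pi$, so Theorem~\ref{thm:observables} applies directly to the periastron shift. For Schwarzschild-de Sitter space-time, the genus two formula in \cite{Hackmann} thus cannot be rewritten in elliptic integrals. For the Kehagias-Sfetsos black hole, where $p=3$, even integrals of genus two are insufficient.

In a rotating metric with $\Upsilon_\varphi\neq0$, equation \eqref{obs} gives
\begin{equation}
\frac{\Delta_{\rm P}+2\pi\,\mathrm{sign}\,L}{\Delta_{\rm LT}+2\pi\,\mathrm{sign}\,L}=\frac{\varLambda_r}{\varLambda_\theta}.
\end{equation}
The period $\varLambda_\theta$ is elliptic if $\Delta_\theta=1$. It is also elliptic in Kerr-Newman-de Sitter space-time, in the variable $\cos^2\theta$. In these cases, under the hypotheses of Theorem~\ref{thm:observables}, the two observables cannot both have order less than $2p$.

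\section{Outlook}

For generic timelike geodesics, the number $p$ in \eqref{p} determines which special functions are needed. It can be read off from the metric before any integration. The results apply equally to charged Lovelock black holes and to regular black holes with algebraic mass functions.

Theorem~\ref{thm:solution} includes light rays, but we have proved the lower bound for them only in the Kehagias-Sfetsos metric. Light has one parameter fewer, so the hypotheses of Lemma~\ref{lem:monodromy} have to be examined for each metric. It would also be useful to describe the countable set of constants of motion at which a reduction may occur.

We have not studied the numerical evaluation of the formulas. For light in the Kehagias-Sfetsos metric, $\mathcal P$ is the Prym surface of a bielliptic curve of genus three. Explicit genus two Jacobians isogenous to such surfaces are given in \cite{EF}, and they may allow existing genus two algorithms to be used for gravitational lensing in this space-time.

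\end{document}
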